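\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbf Z}
\newcommand{\ap}{\mathrm{ap}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\one}{\mathbf 1}
\newcommand{\sep}{\bigskip\centerline{---}\bigskip}

\newtheorem*{dfn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\centerline{\bf ON GROUPS WITH THE SAME CAYLEY GRAPH}
\medskip
\centerline{\bf Approximate colorings and independent sets}
\bigskip
\centerline{\small Claude. Autonomous unpublished manuscript}
\medskip
\centerline{---}

\begin{abstract}
By a theorem of Conley and Kechris, the approximate chromatic number of the shift graph of an amenable marked group is the chromatic number of its Cayley graph. Kechris and Marks asked whether the approximate measure chromatic number is determined by the Cayley graph for every marked group. We answer this negatively. For every $\varepsilon>0$ we construct two marked groups with the same Cayley graph, such that the shift graph of the first has a Borel $9$-coloring, while every measurable independent set in the shift graph of the second has measure less than $\varepsilon$.

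We also give virtually free examples, with $4$ colors against arbitrarily many, and with $3$ colors against at least $4$.
\end{abstract}

\tableofcontents

\section{Introduction}

The systematic study of definable graph colorings began at the end of the 1990s with the work of Kechris, Solecki and Todorcevic \cite{KST}. Its basic examples come from groups.

A \textit{marked group} is an infinite group $\G$ together with a finite symmetric generating set $S$ that does not contain the identity. Its \textit{shift graph} is obtained from the free part of the shift action on $\{0,1\}^\G$ by joining $\omega$ to $s\omega$ for every $s\in S$. Each connected component is a copy of the Cayley graph. A definable coloring, however, sees more than this graph, since it can read the generator written on each edge. One would like to know how much this extra information is worth.

\sep

Let $\mu$ be the uniform product measure on $\{0,1\}^\G$. The \textit{independence ratio} $i_\mu(\G)$ is the supremum of the measures of the Borel independent sets of the shift graph. We write $\chi_B(\G)$ for the Borel chromatic number of this graph.

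\begin{dfn}
Let $\nu$ be a Borel probability measure on the free part of the shift. The \textnormal{approximate chromatic number} $\chi^\ap_\nu(\G)$ is the least $r$ such that, for every $\varepsilon>0$, some $r$ Borel independent sets cover a set of $\nu$-measure greater than $1-\varepsilon$. The \textnormal{approximate measure chromatic number} is $\chi^\ap_M(\G)=\sup_\nu\chi^\ap_\nu(\G)$.
\end{dfn}

The measure chromatic number $\chi_M(\G)$ is defined in the same way, with a covered set of full measure. Thus
\[
1/i_\mu(\G)\leqslant\chi^\ap_\mu(\G)\leqslant\chi^\ap_M(\G)\leqslant\chi_M(\G)\leqslant\chi_B(\G).
\]

Kechris and Marks \cite{KM} asked whether $\chi_B$, $\chi_M$ and $\chi_M^\ap$ depend only on the Cayley graph. The known results are the following.
\begin{itemize}
\item[1.] If $\G$ is amenable, then $\chi^\ap_\mu(\G)$ is the chromatic number of the Cayley graph (Conley--Kechris \cite{CK}).
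\item[2.] The answer is negative for $\chi_B$ and for $\chi_M$ (Weilacher \cite{W1}).
\item[3.] Two values of $\chi_M$ on the same Cayley graph can differ by an arbitrarily large amount (Weilacher \cite{W2}).
\end{itemize}
The groups in 2 and 3 have two ends, so they are amenable. Their approximate chromatic numbers therefore agree, and the ratio of their measure chromatic numbers is less than $2$ by \cite{CM}. The question for $\chi_M^\ap$ was left open. It is Problem 2 of \cite{W1}.

\sep

Our main result settles this problem. It shows that the discrepancy is unbounded, and that it already occurs for the independence ratio, which is the weakest of the invariants above.

\begin{thm}\label{main}
For every $\varepsilon>0$ there are marked groups $\G$ and $\Delta$ with isomorphic Cayley graphs such that
\[
\chi_B(\G)\leqslant 9\qquad\text{and}\qquad i_\mu(\Delta)<\varepsilon .
\]
In particular $\chi_M^\ap(\G)\leqslant 9$ and $\chi_M^\ap(\Delta)>1/\varepsilon$.
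\end{thm}

The groups in this theorem are virtually products of free groups. If one only wants to separate chromatic numbers, there are smaller examples with much shorter proofs.

\begin{thm}\label{small}
There are virtually free marked groups $\G$ and $\Delta$ with isomorphic Cayley graphs satisfying either one of the following conditions:
\begin{itemize}
\item[i.] $\chi_M^\ap(\G)=3$ and $\chi_\mu^\ap(\Delta)\geqslant4$;
\item[ii.] $\chi_B(\G)\leqslant4$ and $\chi_\mu^\ap(\Delta)>r$, where $r$ is any prescribed integer.
\end{itemize}
\end{thm}

\sep

In all the examples, $\G=\Phi\times N$ and $\Delta=\Phi\ltimes N$, where $\Phi$ is a finite group of automorphisms of a marked group $N$ (\S\ref{ext}). The comparison of a direct product with a semidirect product goes back to \cite{W1}. In the shift graph of $\Delta$, an independent set may be assumed to respect all the symmetries in $\Phi$. In the shift graph of $\G$ it is free to break them. Theorem \ref{small} is obtained in this way in \S\ref{free}.

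The proof of Theorem \ref{main} has two parts. A theorem of Dinur, Mossel and Regev \cite{DMR} converts a large independent set into an assignment of short lists, in which the lists of adjacent points intersect (\S\ref{indep}). This conversion is the one they used to study the hardness of approximate coloring.

The main step is then to show that no symmetric assignment of this kind exists (\S\ref{lists}). The usual argument, that small sets expand, is not available, because the generators of $N$ lie in the union of two finite subgroups. We show instead that the part of a list which can be predicted from a neighboring point can always be enlarged.

\section{Shift graphs}\label{shift}

Let $(\G,S)$ be a marked group. Its Cayley graph joins $g$ to $sg$ for $g\in\G$ and $s\in S$. The free part of $\{0,1\}^\G$ has full $\mu$-measure, and a subset $A$ of it is independent if and only if $A\cap sA=\emptyset$ for every $s\in S$.

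We use three standard facts. A free Borel action of a finite group has a Borel transversal. A Borel graph of bounded degree has a Borel coloring with finitely many colors \cite{KST}. Finally, a countable Borel equivalence relation with infinite classes has a decreasing sequence of Borel sets that meet every class and have empty intersection (the marker lemma, see \cite{KMi}).

\bigskip

The Walsh functions indexed by the nonempty finite subsets of $\G$ form an orthonormal basis of $L^2_0(\{0,1\}^\G,\mu)$. The group $\G$ permutes them with finite stabilizers. Hence, for every subgroup $\Lambda\subset\G$, the representation of $\Lambda$ on $L_0^2$ is a direct sum of subrepresentations of $\ell^2(\Lambda)$.

In particular, a nonamenable subgroup $\Lambda$ acts \textit{strongly ergodically} \cite{LR}: if $\mu(gE_n\triangle E_n)\to0$ for every $g\in\Lambda$, then $\mu(E_n)(1-\mu(E_n))\to0$. We shall also need a quantitative statement.

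\begin{lem}\label{corr}
Let $C,C'\subset\G$ be two subgroups of order $q$ which generate their free product. If $f,g\in L^2(\mu)$ are real, $f$ is $C$-invariant and $g$ is $C'$-invariant, then
\[
\Big|\int fg\,d\mu-\int f\,d\mu\int g\,d\mu\Big|\leqslant\frac2{\sqrt q}\,\|f\|_2\|g\|_2 .
\]
\end{lem}

\begin{proof}
Let $P$ and $P'$ be the operators of averaging over $C$ and $C'$. They are orthogonal projections. It suffices to prove that $\|PP'\|\leqslant2/\sqrt q$ on $L_0^2$, and therefore to prove the same bound on $\ell^2(C*C')$.

On that space, the normalized indicator functions of the cosets $Ch$ and $C'h$ are orthonormal bases of the ranges of $P$ and $P'$. The inner product of a vector of the first basis with a vector of the second is $1/q$ if the cosets meet, and $0$ otherwise. The incidence graph of the cosets is the $q$-regular tree, whose adjacency operator has norm $2\sqrt{q-1}$ \cite{Kesten}. So $\|PP'\|\leqslant2\sqrt{q-1}/q$.
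\end{proof}

\section{Finite extensions}\label{ext}

Let $(N,S_N)$ be a marked group, and let $\Phi$ be a finite group acting on $N$ by automorphisms that preserve $S_N$. Put
\[
\G=\Phi\times N,\qquad\Delta=\Phi\ltimes N .
\]
In both groups we have $\Phi S_N=S_N\Phi$. This set is symmetric, generates the group and does not contain the identity. We use it to mark $\G$ and $\Delta$.

\begin{dfn}
We call $(\G,\Delta)$ the \textnormal{pair associated with} $(N,S_N,\Phi)$.
\end{dfn}

\begin{lem}\label{twins}
The Cayley graphs of $\G$ and $\Delta$ are isomorphic. If $A$ is independent in the shift graph of $\Delta$, then so is $\Phi A$.
\end{lem}

\begin{proof}
In either group, write the elements as $\varphi g$ with $\varphi\in\Phi$ and $g\in N$. The neighbors of $\varphi g$ form the set $\Phi S_N\varphi g=\Phi S_Ng$. So in both Cayley graphs, $\varphi g$ is adjacent to $\varphi'g'$ if and only if $g'\in S_Ng$. The second assertion follows from the equality $\Phi(\Phi S_N)\Phi=\Phi S_N$.
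\end{proof}

\begin{lem}\label{color}
Suppose that $S_N$ is contained in the union of two finite subgroups $N_0$ and $N_1$, and that some homomorphism $\pi:N\to\Z/p\Z$ vanishes nowhere on $S_N$. Then $\chi_B(\G)\leqslant p^2$.
\end{lem}

\begin{proof}
Extend $\pi$ to $\G$ by making it trivial on $\Phi$. For $j=0,1$, the subgroup $H_j=\Phi\times N_j$ is finite. Choose a Borel transversal for its action, and put $\beta_j(h\omega)=\pi(h)$ for $h\in H_j$ and $\omega$ in the transversal. Every generator $s$ of $\G$ belongs to some $H_j$, and then
\[
\beta_j(s\omega)=\beta_j(\omega)+\pi(s)\neq\beta_j(\omega)
\]
for all $\omega$. So $(\beta_0,\beta_1)$ is a proper Borel coloring.
\end{proof}

\section{Virtually free groups}\label{free}

The two propositions of this section prove Theorem \ref{small}.

\bigskip

Let $Q$ be the free product of three groups of order $2$, with generators $s_1,s_2,s_3$. Let $N=\langle a\rangle\times Q$ with $a$ of order $3$, and let $S_N=\{a,a^{-1},s_1,s_2,s_3\}$. Let $\Phi=\{1,\sigma\}$, where $\sigma$ inverts $a$ and fixes $Q$.

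\begin{prop}
The associated pair satisfies $\chi_M^\ap(\G)=3$ and $\chi^\ap_\mu(\Delta)\geqslant4$.
\end{prop}

\begin{proof}
The points $\omega,a\omega,a^2\omega$ form a triangle, so $i_\mu(\G)\leqslant1/3$ and $\chi_M^\ap(\G)\geqslant3$.

For the upper bound, put $H=\Phi\times\langle a\rangle$. The $H$-orbits form a standard Borel space $Y$, on which $Q$ acts freely and defines a $3$-regular forest. Call a map $c$ from an $H$-orbit to $\Z/3\Z$ \textit{admissible} if $c(\varphi a^j\omega)=c(\omega)+j$ for all $\varphi\in\Phi$, $j$ and $\omega$. Each orbit has three admissible maps. They differ by constants, and they are proper colorings of the orbit. If two adjacent orbits are colored admissibly, then $c(\varphi s_i\omega)-c(\omega)$ depends neither on $\varphi$ nor on the point $\omega$ of the first orbit. So a colored orbit forbids exactly one choice at each of its neighbors.

Fix $\nu$ and $\varepsilon$, and push $\nu$ forward to $Y$. The marker lemma gives a Borel set $M\subset Y$ that meets every component and has measure less than $\varepsilon/2$. Choose $R$ so that the points at distance more than $R$ from $M$ have measure less than $\varepsilon/2$. Color successively the orbits at distance $R,R-1,\dots,1$ from $M$, splitting each level into finitely many Borel independent sets. When an orbit is treated, it has a neighbor closer to $M$ which is still uncolored. So at most two choices are forbidden. This proves $\chi^\ap_\nu(\G)\leqslant3$.

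\medskip

Now suppose that three independent sets in the shift graph of $\Delta$ cover a set of measure greater than $1-\varepsilon$. By Lemma \ref{twins} we may take them $\Phi$-invariant, and then disjoint. They define a $\Phi$-invariant partial coloring $c$ with values in $\Z/3\Z$.

The set $X_0$ of points $\omega$ such that $\omega,a\omega,a^2\omega$ are all colored is $\Phi$-invariant, and $\mu(X_0)\geqslant1-3\varepsilon$. For $\omega\in X_0$ there is a sign $o(\omega)=\pm1$ such that
\[
c(a^j\omega)=c(\omega)+j\,o(\omega)\qquad\text{for all }j .
\]
Since $\sigma$ inverts $a$, we have $o(\sigma\omega)=-o(\omega)$. So $E=\{o=1\}$ has measure $\mu(X_0)/2$.

If $\omega$ and $s_i\omega$ lie in $X_0$ and have opposite signs, then $c(a^j\omega)=c(s_ia^j\omega)$ for some $j$, which is impossible. Hence $\mu(s_iE\triangle E)\leqslant6\varepsilon$. If $\varepsilon$ could be arbitrarily small, this would contradict the strong ergodicity of $Q$.
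\end{proof}

Next let $C$ and $C'$ be two copies of $\Z/q\Z$. Let $N=\langle z\rangle\times(C*C')$ with $z$ of order $2$, and let $S_N=zC\cup zC'$. Let $\Phi=\{1,\sigma\}$, where $\sigma$ fixes $z$ and exchanges $C$ and $C'$.

\begin{prop}
The associated pair satisfies $\chi_B(\G)\leqslant4$. If $q>4^{r+1}$, then $\chi^\ap_\mu(\Delta)>r$.
\end{prop}

\begin{proof}
The first assertion is Lemma \ref{color}, with $\pi$ the projection onto $\langle z\rangle$.

Let $A_1,\dots,A_r$ be $\Phi$-invariant Borel independent sets in the shift graph of $\Delta$. Put
\[
\Pi(\omega)=\{i:\ C\omega\cap A_i\neq\emptyset\}.
\]
Every point of $C\omega$ is adjacent to every point of $Cz\omega$, so $\Pi(\omega)\cap\Pi(z\omega)=\emptyset$. If $\omega\in A_i$, then $i$ belongs to $\Pi(\omega)$ and to $\Pi(\sigma\omega)$, and therefore not to $\Pi(z\sigma\omega)$. So the set
\[
E=\{\omega:\ \Pi(\omega)=\Pi(z\sigma\omega)\}
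\]
meets none of the $A_i$.

The map $\Pi$ is $C$-invariant, while $\omega\mapsto\Pi(z\sigma\omega)$ is $C'$-invariant. They have the same distribution $(p_J)$ on the subsets $J$ of $\{1,\dots,r\}$. By Lemma \ref{corr},
\[
\mu(E)\geqslant\sum_J\Big(p_J^2-\frac2{\sqrt q}\,p_J\Big)\geqslant2^{-r}-\frac2{\sqrt q}>0 .
\]
This bound does not depend on the sets $A_i$. Lemma \ref{twins} completes the proof.
\end{proof}

\textit{References.} Coloring greedily toward a sparse set is the method of the approximate Brooks theorem in \cite{CK}. Strong ergodicity appears as an obstruction to approximate $2$-colorings in \cite{CK} and \cite{AE}. The passage from a coloring to the sets $\Pi(\omega)$ is the classical argument for arc colorings of directed graphs \cite{HE}.

\section{Intersecting lists}\label{lists}

Fix $m\geqslant3$ and let $\Xi=\{1,\dots,m\}\times\{0,1\}$. The \textit{opposite} of $x=(i,j)$ is $\bar x=(i,1-j)$. For each $x\in\Xi$ take a copy $C_x$ of $\Z/m\Z$, and put
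\[
Q=\prod_{i=1}^m\big(C_{(i,0)}*C_{(i,1)}\big).
\]
Thus $C_x$ and $C_y$ commute unless $y=\bar x$. Let $W$ be the group of permutations of $\Xi$ that commute with $x\mapsto\bar x$. It acts on $Q$ by permuting the subgroups $C_x$. Finally let $T=\Z/m\Z$.

Throughout this section, $T\times(W\ltimes Q)$ acts on a probability space $(X,\mu)$ and preserves $\mu$. We put $\rho=2/\sqrt m$ and assume that
\begin{equation}\label{star}
\Big|\int fg\,d\mu-\int f\,d\mu\int g\,d\mu\Big|\leqslant\rho\,\|f\|_2\|g\|_2
\end{equation}
whenever $f$ is $C_x$-invariant and $g$ is $C_{\bar x}$-invariant.

\begin{dfn}
A \textnormal{system of lists of size $t$} is a measurable map $L$ from $X$ to the subsets of $T$ with at most $t$ elements, such that:
\begin{itemize}
\item[i.] $L(w\omega)=L(\omega)$ for $w\in W$, and $L(\tau\omega)=\tau+L(\omega)$ for $\tau\in T$;
\item[ii.] if $c$ belongs to some $C_x$, and if $L(\omega)$ and $L(c\omega)$ are both nonempty, then they intersect.
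\end{itemize}
Its \textnormal{support} is the set $B=\{L\neq\emptyset\}$.
\end{dfn}

We shall prove that the support is small when $m$ is large. Fix a system of lists of size $t$. For $\ell\in T$ let $b_\ell$ be the indicator function of $\{\omega:\ell\in L(\omega)\}$. Let $P_x$ be the operator of averaging over $C_x$. For $\theta>0$ and $y\notin\{x,\bar x\}$, define the following set-valued functions on $X$:
\[
V_x^\theta=\{\ell:\ P_xb_\ell\geqslant\theta\},\qquad
V_{x,y}^\theta=\{\ell:\ P_xP_yb_\ell\geqslant\theta\},\qquad
L_x^\theta=L\cap V_x^\theta .
\]
One should think of $L_x^\theta(\omega)$ as the part of $L(\omega)$ that can be predicted from the orbit $C_x\omega$.

Since $\sum_\ell b_\ell\leqslant t$, the sets $V_x^\theta$ and $V^\theta_{x,y}$ have at most $t/\theta$ elements. The function $V_x^\theta$ is $C_x$-invariant. Since $P_x$ and $P_y$ commute, $V_{x,y}^\theta$ is invariant under both $C_x$ and $C_y$. For $w\in W$ and $\tau\in T$ we have
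\begin{equation}\label{sym}
\begin{gathered}
V^\theta_{wx}(w\omega)=V_x^\theta(\omega),\qquad V^\theta_{wx,wy}(w\omega)=V^\theta_{x,y}(\omega),\\
V_x^\theta(\tau\omega)=\tau+V_x^\theta(\omega).
\end{gathered}
\end{equation}

\begin{lem}\label{four}
Let $\theta,\theta'>0$, let $x\in\Xi$ and let $y\notin\{x,\bar x\}$.
\begin{itemize}
\item[a.] $\mu(B\cap\{L_x^\theta=\emptyset\})\leqslant t\theta$.
\item[b.] If $V$ is a measurable $C_x$-invariant map to the subsets of $T$ with at most $M$ elements, then $\mu(L\cap V\not\subset L_x^\theta)\leqslant M\theta$.
\item[c.] $\mu(V_x^\theta\cap V_y^\theta\not\subset V_{x,y}^{\theta'})\leqslant t\theta'/\theta^2$.
\item[d.] $\mu(V_x^\theta\cap V_{\bar x}^\theta\neq\emptyset)\leqslant t^2/(\theta^2m)+\rho t/\theta$.
\end{itemize}
\end{lem}

\begin{proof}
We use repeatedly that $\int_Ef\,d\mu=\int_EP_xf\,d\mu$ when $E$ is $C_x$-invariant.

a. Let $\omega\in B$ with $L_x^\theta(\omega)=\emptyset$. By condition ii,
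\[
P_x\one_B(\omega)\leqslant\sum_{\ell\in L(\omega)}P_xb_\ell(\omega)<t\theta .
\]
The set $E=\{P_x\one_B<t\theta\}$ is $C_x$-invariant, so $\mu(B\cap E)=\int_EP_x\one_B\,d\mu\leqslant t\theta$.

b. The set $E_\ell=\{\ell\in V,\ P_xb_\ell<\theta\}$ is $C_x$-invariant. The measure to be estimated is at most
\[
\sum_\ell\int_{E_\ell}b_\ell\,d\mu=\sum_\ell\int_{E_\ell}P_xb_\ell\,d\mu\leqslant\theta\sum_\ell\mu(\ell\in V)\leqslant M\theta .
\]

c. The set $E_\ell=\{P_xb_\ell\geqslant\theta,\ P_xP_yb_\ell<\theta'\}$ is $C_x$-invariant, and its measure is at most $\theta^{-1}\int b_\ell\,d\mu$. Hence
\[
\mu(E_\ell\cap\{P_yb_\ell\geqslant\theta\})\leqslant\frac1\theta\int_{E_\ell}P_yb_\ell\,d\mu
=\frac1\theta\int_{E_\ell}P_xP_yb_\ell\,d\mu\leqslant\frac{\theta'}{\theta^2}\int b_\ell\,d\mu .
\]
Now sum over $\ell$.

d. By \eqref{sym}, the number $u=\mu(\ell\in V_x^\theta)$ depends neither on $\ell$ nor on $x$. So $mu\leqslant t/\theta$. By \eqref{star}, $\mu(\ell\in V_x^\theta\cap V_{\bar x}^\theta)\leqslant u^2+\rho u$. Again sum over $\ell$.
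\end{proof}

Fix $x\in\Xi$ and $\theta,\theta'>0$. Put $\Xi'=\Xi\setminus\{x,\bar x\}$, and let $d(Y)=|Y|/|\Xi'|$ be the density of a subset $Y\subset\Xi'$. For $z\in\{x,\bar x\}$ and $\lambda\subset T$, put
\[
Y_z(\lambda)=\{y\in\Xi':\ \lambda\subset V_{z,y}^{\theta'}\}.
\]
This set depends on the point $\omega\in X$. The next lemma says that the sets attached to $x$ and to $\bar x$ intersect as independent subsets of $\Xi'$ would. Define
\[
D=\sum_{\lambda\subset V_x^\theta}\ \sum_{\lambda'\subset V_{\bar x}^\theta}
\Big(d\big(Y_x(\lambda)\cap Y_{\bar x}(\lambda')\big)-d\big(Y_x(\lambda)\big)\,d\big(Y_{\bar x}(\lambda')\big)\Big)^2 .
\]

\begin{lem}\label{disc}
We have $\displaystyle\int D\,d\mu\leqslant4^{t/\theta}\Big(\frac2{m-1}+\rho\Big)$.
\end{lem}

\begin{proof}
Put $M=2^{t/\theta}$ and $n=|\Xi'|=2m-2$. For $y,y'\in\Xi'$ let
\[
h_{z,\lambda}(y)=\one_{Y_z(\lambda)}(y)-d(Y_z(\lambda)),\qquad
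F_z(y,y')=\sum_{\lambda\subset V_z^\theta}h_{z,\lambda}(y)\,h_{z,\lambda}(y').
\]
The expression that is squared in $D$ equals $n^{-1}\sum_yh_{x,\lambda}(y)h_{\bar x,\lambda'}(y)$. Therefore
\[
D=\frac1{n^2}\sum_{y,y'}F_x(y,y')\,F_{\bar x}(y,y').
\]
As a function on $X$, $F_z(y,y')$ is $C_z$-invariant and bounded by $M$. Put $e(y,y')=\int F_x(y,y')\,d\mu$. By \eqref{star},
\[
\int D\,d\mu\leqslant\frac M{n^2}\sum_{y,y'}|e(y,y')|+\rho M^2 .
\]

The stabilizer of $x$ in $W$ is transitive on the ordered pairs $(y,y')$ of elements of $\Xi'$ with $y'\notin\{y,\bar y\}$. By \eqref{sym}, $e$ takes a single value $e_0$ on these pairs. Each function $h_{x,\lambda}$ has sum zero, so $\sum_{y'}e(y,y')=0$. This gives $(n-2)|e_0|\leqslant2M$, and hence $\sum_{y'}|e(y,y')|\leqslant4M$ for every $y$. We conclude that $\int D\,d\mu\leqslant M^2(4/n+\rho)$.
\end{proof}

\begin{prop}\label{nolists}
For every $t\geqslant1$ and $\alpha>0$ there is an integer $m_0$, depending only on $t$ and $\alpha$, with the following property. If $m\geqslant m_0$, then the support of every system of lists of size $t$ has measure less than $\alpha$.
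\end{prop}

\begin{proof}
We prove the following assertion by induction on $k\geqslant1$.
\begin{quote}
$(H_k)$\quad There are $\theta>0$, $p>0$ and $m_1$, depending only on $t,\alpha,k$, such that if $m\geqslant m_1$ and $\mu(B)\geqslant\alpha$, then $\mu(|L_x^\theta|\geqslant k)\geqslant p$.
\end{quote}
By \eqref{sym}, the last measure does not depend on $x$. Since $|L_x^\theta|\leqslant t$, the assertion $(H_{t+1})$ proves the proposition.

Lemma \ref{four}.a gives $(H_1)$, with $\theta=\alpha/(2t)$ and $p=\alpha/2$.

Assume $(H_k)$, and let $\mu(B)\geqslant\alpha$. Decreasing $\theta$ only enlarges $L_x^\theta$, so we may suppose that $t\theta\leqslant p/8$. Put
\[
\eta=\frac p{8\cdot2^t},\qquad\theta'=\frac{\theta^2\eta p}{64\,t}.
\]
Fix $x\in\Xi$. Below, $o(1)$ denotes a quantity that tends to $0$ as $m\to\infty$, at a rate depending only on $t,\alpha,k$.

\medskip

\textit{Two disjoint parts of the list.} Say that $y\in\Xi$ is \textit{rare} at $\omega$ if fewer than $\eta|\Xi|$ indices $y'\in\Xi$ satisfy $L^\theta_{y'}(\omega)=L_y^\theta(\omega)$. For fixed $\omega$, the map $y\mapsto L_y^\theta(\omega)$ takes at most $2^t$ values. So the proportion of rare indices is at most $2^t\eta=p/8$. Since $W$ is transitive on $\Xi$, it follows from \eqref{sym} that each given index is rare on a set of measure at most $p/8$.

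Write $\lambda=L_x^\theta$ and $\lambda'=L_{\bar x}^\theta$. Let $E$ be the set of points at which
\[
|\lambda|\geqslant k,\qquad\lambda'\neq\emptyset,\qquad\lambda\cap\lambda'=\emptyset,
\]
and at which neither $x$ nor $\bar x$ is rare. The first condition implies that the point lies in $B$. By $(H_k)$ and Lemma \ref{four}.a and d,
\[
\mu(E)\geqslant p-\frac p8-\frac{2p}8-o(1)=\frac{5p}8-o(1).
\]

\medskip

\textit{Each part is predicted by many indices.} Say that $y\in\Xi'$ is \textit{lost} at $\omega$ if $V_z^\theta\cap V_y^\theta\not\subset V_{z,y}^{\theta'}$ at $\omega$, for $z=x$ or for $z=\bar x$. By Lemma \ref{four}.c, each $y$ is lost on a set of measure at most $2t\theta'/\theta^2=\eta p/32$. By Markov's inequality, the lost indices have density at most $\eta/4$ outside a set of measure at most $p/8$. Remove this set from $E$. The remaining set $E_1$ has measure at least $p/2-o(1)$.

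Let $\omega\in E_1$ and $m\geqslant2/\eta$. Since $x$ is not rare, the indices $y\in\Xi'$ with $L_y^\theta=\lambda$ have density at least $\eta-1/m\geqslant\eta/2$. If such an index is not lost, then
\[
\lambda\subset V_x^\theta\cap V_y^\theta\subset V_{x,y}^{\theta'},
\]
which means that $y\in Y_x(\lambda)$. The same argument applies to $\bar x$. So on $E_1$,
\[
d(Y_x(\lambda))\geqslant\eta/4,\qquad d(Y_{\bar x}(\lambda'))\geqslant\eta/4 .
\]

\medskip

\textit{Some index predicts both parts.} By Lemma \ref{disc}, we have $D\leqslant(\eta^2/32)^2$ outside a set of measure $o(1)$. The pair $(\lambda,\lambda')$ indexes one of the terms of $D$. Hence, for $m$ large, there is a set $E_2\subset E_1$ of measure at least $p/4$ on which
\[
d\big(Y_x(\lambda)\cap Y_{\bar x}(\lambda')\big)\geqslant\frac{\eta^2}{16}-\frac{\eta^2}{32}=\frac{\eta^2}{32}.
\]
By Fubini's theorem, some fixed $y\in\Xi'$ belongs to this intersection on a subset of $E_2$ of measure at least $p\eta^2/128$. For this $y$ put
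\[
V=V_{x,y}^{\theta'}\cup V_{\bar x,y}^{\theta'} .
\]
On that subset, $L\cap V$ contains $\lambda\cup\lambda'$, which has at least $k+1$ elements.

The function $V$ is $C_y$-invariant, and its values have at most $2t/\theta'$ elements. Put $p'=p\eta^2/256$ and $\theta''=p'\theta'/(2t)$. By Lemma \ref{four}.b, $L\cap V\subset L_y^{\theta''}$ outside a set of measure at most $p'$. Therefore
\[
\mu\big(|L_y^{\theta''}|\geqslant k+1\big)\geqslant2p'-p'=p' .
\]
This is $(H_{k+1})$.
\end{proof}

\section{Independent sets}\label{indep}

We keep the groups $Q$, $W$ and $T$ of \S\ref{lists}. Let $K=(\Z/3\Z)^T$, and let $S_K=\{1,2\}^T$ be the set of elements of $K$ with no zero coordinate.

For $U\subset K$, let $\hat U(\xi)$, $\xi\in(\Z/3\Z)^T$, be the Fourier coefficients of $\one_U$ with respect to the uniform probability measure on $K$. The \textit{influence of degree $d$} of a coordinate $\ell\in T$ is
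\[
\Inf_\ell^{\leqslant d}(U)=\sum_{\xi_\ell\neq0,\ |\mathrm{supp}\,\xi|\leqslant d}|\hat U(\xi)|^2 .
\]
By Parseval's identity, $\sum_\ell\Inf_\ell^{\leqslant d}(U)\leqslant d$.

The following statement is the main analytic theorem of \cite{DMR}, applied to the simple random walk on a triangle, whose eigenvalues are $1,-1/2,-1/2$.

\begin{thm}[Dinur--Mossel--Regev]\label{dmr}
For every $\alpha>0$ there are $\delta>0$ and an integer $d$, independent of $T$, with the following property. Let $U,U'\subset K$ have density at least $\alpha$, and suppose that no difference $u'-u$, with $u\in U$ and $u'\in U'$, belongs to $S_K$. Then some $\ell\in T$ satisfies
\[
\Inf_\ell^{\leqslant d}(U)\geqslant\delta\qquad\text{and}\qquad\Inf_\ell^{\leqslant d}(U')\geqslant\delta .
\]
\end{thm}

We can now define the groups of Theorem \ref{main}. Put
\[
N=K\times Q,\qquad S_N=S_K\times\bigcup_{x\in\Xi}C_x,\qquad\Phi=T\times W .
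\]
The set $S_N$ is symmetric and does not contain the identity. It generates $N$, because it contains $S_K\times\{1\}$ and $S_K$ generates $K$.

The group $T$ acts on $K$ by $(\tau\cdot k)_\ell=k_{\ell-\tau}$ and acts trivially on $Q$. The group $W$ acts on $Q$ as before and acts trivially on $K$. Both preserve $S_N$. Let $(\G_m,\Delta_m)$ be the pair associated with $(N,S_N,\Phi)$.

\begin{thm}
The marked groups $\G_m$ and $\Delta_m$ have isomorphic Cayley graphs. We have $\chi_B(\G_m)\leqslant9$ for every $m\geqslant 3$, and $i_\mu(\Delta_m)\to0$ as $m\to\infty$.
\end{thm}

\begin{proof}
The first assertion is Lemma \ref{twins}. The second is Lemma \ref{color}, applied to the finite subgroups
\[
N_j=K\times\prod_{i=1}^mC_{(i,j)},\qquad j=0,1,
\]
and to the homomorphism $\pi:N\to\Z/3\Z$ given by one coordinate of $K$.

Let $X$ be the free part of $\{0,1\}^{\Delta_m}$. The subgroup $T\times(W\ltimes Q)$ of $\Delta_m$ acts on $(X,\mu)$, and \eqref{star} holds by Lemma \ref{corr}. Fix $\alpha>0$, and suppose that $A\subset X$ is a Borel independent set with $\mu(A)\geqslant2\alpha$. By Lemma \ref{twins} we may assume that $A$ is $\Phi$-invariant. For $\omega\in X$ put
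\[
U_\omega=\{k\in K:\ k\omega\in A\}.
\]
The mean density of $U_\omega$ is $\mu(A)$. So the set $B$ of points at which $U_\omega$ has density at least $\alpha$ satisfies $\mu(B)\geqslant\alpha$.

Take $\delta$ and $d$ from Theorem \ref{dmr}. Define
\[
L(\omega)=\{\ell\in T:\ \Inf_\ell^{\leqslant d}(U_\omega)\geqslant\delta\}\quad\text{for }\omega\in B,
\]
and $L(\omega)=\emptyset$ for $\omega\notin B$. Then $|L(\omega)|\leqslant t$, where $t=\lceil d/\delta\rceil$. We check that $L$ is a system of lists with support $B$.

Since $A$ is $\Phi$-invariant, we have $U_{\varphi\omega}=\varphi U_\omega\varphi^{-1}$ for $\varphi\in\Phi$. Conjugation by $W$ is trivial on $K$, and conjugation by $\tau\in T$ translates the coordinates by $\tau$. This gives condition i.

Let $c\in C_x$, and suppose that $\omega$ and $c\omega$ lie in $B$. If $u\in U_\omega$ and $u'\in U_{c\omega}$, then both $u\omega$ and $u'c\omega$ lie in $A$. The second point is the image of the first under $(u'-u,c)\in N$. Since $A$ is independent, $u'-u\notin S_K$. By Theorem \ref{dmr}, $L(\omega)$ and $L(c\omega)$ intersect. This gives condition ii. Taking $c=1$ shows that $L(\omega)\neq\emptyset$ for every $\omega\in B$, so the support of $L$ is $B$.

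The integer $t$ depends only on $\alpha$. By Proposition \ref{nolists}, the inequality $\mu(B)\geqslant\alpha$ is impossible for $m$ large. Hence $i_\mu(\Delta_m)\leqslant2\alpha$ for all large $m$.
\end{proof}

Theorem \ref{main} follows.

\bigskip

\textit{Remark.} The proof uses the shift of $\Delta_m$ only through Lemma \ref{corr}, which holds for Bernoulli shifts with any base. So on the common Cayley graph, an independent set obtained from independent uniform labels by a rule equivariant under all graph automorphisms has density $o(1)$. A rule that may read the edge labels of $\G_m$ produces a proper $9$-coloring. In particular, for large $m$ the Bernoulli graphings of $\G_m$ and $\Delta_m$ are not locally-globally equivalent in the sense of \cite{HLS}, although they have the same connected components up to isomorphism.

\bigskip

\textit{Remark.} The common Cayley graph has chromatic number $3$: it contains triangles, and $\pi$ defines a proper coloring of it. We do not know whether the constant $9$ in Theorem \ref{main}, or the constant $4$ in Theorem \ref{small}.ii, can be lowered to $3$.

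\begin{thebibliography}{00}

\bibitem{AE} Ab\'ert M., Elek G., ``Dynamical properties of profinite actions'', Ergodic Theory Dynam. Systems, 32, 1805--1835, \textit{2012}.

\bibitem{CK} Conley C.T., Kechris A.S., ``Measurable chromatic and independence numbers for ergodic graphs and group actions'', Groups Geom. Dyn., 7, 127--180, \textit{2013}.

\bibitem{CM} Conley C.T., Miller B.D., ``A bound on measurable chromatic numbers of locally finite Borel graphs'', Math. Res. Lett., 23, 1633--1644, \textit{2016}.

\bibitem{DMR} Dinur I., Mossel E., Regev O., ``Conditional hardness for approximate coloring'', SIAM J. Comput., 39, 843--873, \textit{2009}.

\bibitem{HE} Harner C.C., Entringer R.C., ``Arc colorings of digraphs'', J. Combin. Theory Ser. B, 13, 219--225, \textit{1972}.

\bibitem{HLS} Hatami H., Lov\'asz L., Szegedy B., ``Limits of locally-globally convergent graph sequences'', Geom. Funct. Anal., 24, 269--296, \textit{2014}.

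\bibitem{KM} Kechris A.S., Marks A.S., ``Descriptive graph combinatorics'', preprint.

\bibitem{KMi} Kechris A.S., Miller B.D., ``Topics in orbit equivalence'', Lecture Notes in Math., 1852, Springer, \textit{2004}.

\bibitem{KST} Kechris A.S., Solecki S., Todorcevic S., ``Borel chromatic numbers'', Adv. Math., 141, 1--44, \textit{1999}.

\bibitem{Kesten} Kesten H., ``Symmetric random walks on groups'', Trans. Amer. Math. Soc., 92, 336--354, \textit{1959}.

\bibitem{LR} Losert V., Rindler H., ``Almost invariant sets'', Bull. London Math. Soc., 13, 145--148, \textit{1981}.

\bibitem{W1} Weilacher F., ``Marked groups with isomorphic Cayley graphs but different Borel combinatorics'', arXiv:1810.03062, \textit{2018}.

\bibitem{W2} Weilacher F., ``Descriptive chromatic numbers of locally finite and everywhere two ended graphs'', arXiv:2004.02316, \textit{2020}.

\end{thebibliography}
\end{document}
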